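\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Self-duality by conditioning on the quadratic variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Self-duality is the symmetry of asset prices behind semi-static hedges of
barrier options. Rheinl\"ander and Schmutz showed that a continuous martingale
is Ocone exactly when its stochastic exponential is strongly self-dual. We give
a short, self-contained proof, valid for local martingales, which reduces the
theorem to two elementary properties of the normal distribution. We also give a
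direct proof of their structure theorem for quasi self-dual processes, with no
continuity assumption on the filtration.
\end{abstract}

\section{Introduction}

Taking a risky asset as numeraire turns a market into its dual, in which the
price is inverted and calls become puts, see~\cite{EPS}. If the price has the
same distribution in both markets, possibly after being raised to a power, then
certain barrier options can be hedged by European options which are traded only
at the start and at the barrier. For these applications of self-duality and
quasi self-duality we refer to~\cite{CC,CL}.

For continuous prices, Tehranchi~\cite{T} identified self-duality with
conditional symmetry of the stochastic logarithm. Rheinl\"ander and
Schmutz~\cite{RS} deduced from this the form of all continuous quasi self-dual
processes. They then introduced strong self-duality and proved that it
characterises the Ocone martingales, the Brownian motions run with an
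independent clock which were studied in~\cite{O,DEY,VY}. Both directions of
their proof rest on a theorem of Vostrikova and Yor~\cite{VY} about invariance
under Girsanov transforms. To verify its hypothesis, they first treat
integrands bounded away from zero, pass to general integrands by an entropy
estimate for square-integrable martingales, and finally localise.

Our main purpose is a simpler proof of this characterisation. Conditionally on
the quadratic variation, one direction is the reflection of a normal density.
For the other it is enough to use positive step functions as integrands,
because a Laplace transform is determined by its values on an orthant. The
theorem of~\cite{VY}, Girsanov's theorem, the entropy estimate and the
localisation all become unnecessary. The proof is in Section~\ref{sec:ocone}.
Section~\ref{sec:quasi}, which is not needed for it, proves the other theorem
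of~\cite{RS} without appeal to~\cite{T}. Apart from textbook facts, earlier
results are cited for attribution only; those of~\cite{T,VY} are described as
they are reported in~\cite{RS}.

\section{Definitions and basic facts}

Throughout, $(\Omega,\mathcal{F},(\mathcal{F}_t),P)$ satisfies the usual
conditions, and processes live on $[0,T]$, $0<T<\infty$, unless another interval
is named. Positive means strictly positive. Continuous local martingales start
at zero, except for prices and stochastic exponentials, which start at one.
Given a partition $0=t_0<\dots<t_n=T$, we write
$\Delta_jU=U_{t_j}-U_{t_{j-1}}$ and $\Delta U=(\Delta_1U,\dots,\Delta_nU)$. A
\emph{step function} is a deterministic function
$\sum_ju_j1_{(t_{j-1},t_j]}$, and $\mathcal{S}$ is the set of bounded Borel
functions on $(0,T]$.

For a continuous local martingale $Y$ and $\phi\in\mathcal{S}$ put
\[
A=[Y],\qquad X^\phi=\int\phi\,dY-\frac12\int\phi^2\,dA,\qquad
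S^\phi=\exp(X^\phi)=\mathcal{E}\left(\int\phi\,dY\right).
\]
Being a positive local martingale, $S^\phi$ is a martingale exactly when
$E[S_T^\phi]=1$. In that case $dQ^\phi=S_T^\phi\,dP$ defines the dual measure.

\begin{definition}[\cite{RS}]
$\mathcal{E}(Y)$ is \textbf{strongly self-dual} on $[0,T]$ if, for each
$\phi\in\mathcal{S}$, the process $S^\phi$ is a martingale whose law under $P$
is the law of $1/S^\phi$ under $Q^\phi$.
\end{definition}

Taking logarithms and finite-dimensional distributions, this says that
\begin{equation}\label{eq:ssd}
E\left[f(\Delta X^\phi)\right]=E\left[S_T^\phi\,f(-\Delta X^\phi)\right]
\end{equation}
for all $\phi\in\mathcal{S}$, all partitions and all Borel $f\geq0$. The
martingale property is the case $f=1$.

We use the following standard facts; for the stochastic calculus
see~\cite[Ch.~IV]{RY}.

\begin{description}
\item[(a)] If $\psi_m\to\psi$ boundedly and pointwise in $\mathcal{S}$, then
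$\int_0^T\psi_m\,dY\to\int_0^T\psi\,dY$ in probability. A subset of
$\mathcal{S}$ which contains the step functions and is closed under such limits
is all of $\mathcal{S}$.

\item[(b)] The sums of squared increments of a continuous semimartingale, along
partitions with mesh tending to zero, converge in probability to its quadratic
variation.

\item[(c)] Two finite measures on $\mathbb{R}^n$ are equal if their Laplace
transforms are finite and agree on a non-empty open set.
\end{description}

The next lemma is the classical put-call symmetry of the Black--Scholes model,
cf.~\cite{CL}.

\begin{lemma}\label{le:gauss}
Let $\alpha\in\mathbb{R}$ and let $\xi=(\xi_1,\dots,\xi_n)$ have independent
components $\xi_j\sim N(-\alpha v_j/2,v_j)$, $v_j\geq0$. Then for Borel
$f\geq0$,
\[
E[f(\xi)]=E\left[e^{\alpha(\xi_1+\dots+\xi_n)}f(-\xi)\right].
\]
\end{lemma}

\begin{proof}
Components with $v_j=0$ vanish. Each of the others has a density $g(x)$
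proportional to $\exp(-x^2/(2v_j)-\alpha x/2)$, so that
$e^{\alpha x}g(x)=g(-x)$.
\end{proof}

\section{Ocone martingales and their exponentials}\label{sec:ocone}

Let $Y$ be a continuous local martingale, $A=[Y]$ and
$\mathcal{A}=\sigma(A_t,\,t\leq T)$. Let $W$ be a Brownian motion independent
of $A$, on an extension of the space if necessary.

\begin{definition}
$Y$ is \textbf{Ocone on} $[0,T]$ if $(A,Y)$ and $(A,W_A)$ have the same law on
$[0,T]$. In other words, for every partition, the increments $\Delta_jY$ are,
given $\mathcal{A}$, independent with laws $N(0,\Delta_jA)$.
\end{definition}

In~\cite{RS} the Ocone property is stated on the half-line: $A_\infty=\infty$,
and the Dambis--Dubins--Schwarz Brownian motion $B$, for which $Y=B_A$, is
independent of $A$. Self-duality up to one fixed time says nothing about later
times, so this version has to be matched with self-duality for every horizon.
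The link between the two definitions is well known, see~\cite{O,DEY,CV}.

\begin{lemma}\label{le:dds}
Let $Y$ be defined on $[0,\infty)$ with $A_\infty=\infty$. Then $B$ is
independent of $A$ if and only if $Y$ is Ocone on $[0,T]$ for every $T$.
\end{lemma}

\begin{proof}
If $B$ is independent of $A$, take $W=B$. Conversely, $(A,Y)$ and $(A,W_A)$
have the same finite-dimensional distributions, hence the same law on
$[0,\infty)$. Apply the measurable map $(a,y)\mapsto(a,y\circ a^{-1})$, where
$a^{-1}(s)=\inf\{t:a(t)>s\}$. It sends the first pair to $(A,B)$, by the
definition of $B$, and the second to $(A,W)$.
\end{proof}

\medskip

We come to the main result, which contains Theorem~22 of~\cite{RS}.

\begin{theorem}\label{th:main}
For a continuous local martingale $Y$ the following are equivalent:
\begin{description}
\item[(i)] $Y$ is Ocone on $[0,T]$;
\item[(ii)] $\mathcal{E}(Y)$ is strongly self-dual on $[0,T]$;
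\item[(iii)] $E[S_T^\phi\,|\,\mathcal{A}]=1$ for every positive step function
$\phi$.
\end{description}
In particular, if $Y$ is defined on $[0,\infty)$ and $[Y]_\infty=\infty$, then
$Y$ is Ocone in the sense of~\cite{RS} if and only if $\mathcal{E}(Y)$ is
strongly self-dual for every horizon $T$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). The identity
\begin{equation}\label{eq:cf}
E\left[\left.\exp\left(i\int_0^T\psi\,dY\right)\right|\mathcal{A}\right]
=\exp\left(-\frac12\int_0^T\psi^2\,dA\right)
\end{equation}
holds for step functions $\psi$ by (i), and hence for all $\psi\in\mathcal{S}$
by (a) and dominated convergence. Fix $\phi\in\mathcal{S}$ and a partition, and
take $\psi=\phi\sum_ju_j1_{(t_{j-1},t_j]}$ with $u\in\mathbb{R}^n$. Then
(\ref{eq:cf}) shows that, given $\mathcal{A}$, the increments $\Delta_jX^\phi$
are independent with laws $N(-v_j/2,v_j)$, where
$v_j=\int_{t_{j-1}}^{t_j}\phi^2\,dA$. Apply Lemma~\ref{le:gauss} with
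$\alpha=1$ to this conditional law and take expectations. The result
is~(\ref{eq:ssd}).

\medskip

(ii)$\Rightarrow$(iii). Let $\phi$ be a positive step function. By (b), each
$A_t=\int_0^t\phi^{-2}\,d[X^\phi]$ is a limit in probability of sums
\[
\sum_k\phi(s_k)^{-2}\left(X_{s_k}^\phi-X_{s_{k-1}}^\phi\right)^2
\]
over partitions $(s_k)$ of $[0,t]$. This holds under $P$, and so under the
equivalent measure $Q^\phi$. The sums do not change when $X^\phi$ is replaced
by $-X^\phi$, so by (ii) their joint laws under $P$ and $Q^\phi$ agree. The same
is then true of their limits. Thus $Q^\phi=P$ on $\mathcal{A}$, which is (iii).

\medskip

(iii)$\Rightarrow$(i). Fix a partition and let $\mu$ be a regular conditional
law of $\Delta Y$ given $\mathcal{A}$. For $\phi=\sum_ju_j1_{(t_{j-1},t_j]}$,
condition (iii) reads
\[
\int_{\mathbb{R}^n}e^{u\cdot x}\,\mu(dx)
=\exp\Big(\frac12\sum_ju_j^2\,\Delta_jA\Big).
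\]
Outside one null set this holds for all rational $u\in(0,\infty)^n$. The left
side is convex in $u$, hence finite and continuous on that orthant, so the
identity holds throughout the orthant. By (c), $\mu$ is the product of the laws
$N(0,\Delta_jA)$.

\medskip

The last assertion follows from Lemma~\ref{le:dds}.
\end{proof}

\medskip

Several ingredients of this proof have earlier sources. Identity~(\ref{eq:cf})
appears in~\cite{DEY}, and deriving put-call symmetry by conditioning on an
independent volatility is a familiar device, see~\cite{CL}. Recovering $A$ from
the path of $X^\phi$ is the first step of the converse in~\cite{RS}.
Condition~(iii), with $\phi$ ranging over all of $\mathcal{S}$, is the criterion
of~\cite{VY}. The saving comes from restricting it to positive step functions.
For these, strong self-duality yields it at once, and it is already a statement
about finite-dimensional Laplace transforms. One cannot restrict it further to
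constants.

\begin{example}
Let $\beta$ be a Brownian motion, $T=3$, $\eta=\beta_2-2\beta_1$ and
$\gamma=1+1_{\{|\eta|>1\}}$. Put $Y_t=\beta_t$ for $t\leq2$ and
$Y_t=\beta_2+\gamma(\beta_t-\beta_2)$ for $t\geq2$, so that
$\mathcal{A}=\sigma(\gamma)$. Since $\eta$ is independent of
$(\beta_2,\beta_3-\beta_2)$, the law of $Y_3$ given $\mathcal{A}$ is
$N(0,A_3)$. Hence $E[S_3^\phi\,|\,\mathcal{A}]=1$ for all constant $\phi$. But
$Y$ is not Ocone, because $Y_2-2Y_1$ is bounded on the event
$\{\gamma=1\}\in\mathcal{A}$, instead of being conditionally $N(0,2)$.
\end{example}

\section{Quasi self-dual processes}\label{sec:quasi}

This section treats the conditional notions of symmetry. They also reduce to
Lemma~\ref{le:gauss}, with the terminal value of the quadratic variation in
place of its whole path.

\begin{definition}[\cite{RS}]
A positive adapted process $S=\exp(X)$ is \textbf{quasi self-dual} of order
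$\alpha\in\mathbb{R}$ if
\begin{equation}\label{eq:qsd}
E\left[\left.f(X_T-X_\tau)\right|\mathcal{F}_\tau\right]
=E\left[\left.e^{\alpha(X_T-X_\tau)}f(X_\tau-X_T)\right|\mathcal{F}_\tau\right]
\end{equation}
for all stopping times $\tau\leq T$ and all Borel $f\geq0$. When this holds with
$\alpha=0$, the process $X$ is called \textbf{conditionally symmetric}.
\end{definition}

Taking $f=1$ shows that $S^\alpha$ is then a martingale. For $\alpha=0$ and
$\alpha=1$, with deterministic times and in a filtration whose martingales are
all continuous, the next proposition is due to Tehranchi~\cite{T}. The idea of
applying stochastic calculus to conditional expectations of complex powers is
also his.

\begin{proposition}\label{pr:normal}
Let $M$ be a continuous local martingale, $A=[M]$ and $\alpha\in\mathbb{R}$.
Then $\exp(M-\frac\alpha2A)$ is quasi self-dual of order $\alpha$ if and only
if, for every stopping time $\tau\leq T$, the law of $M_T-M_\tau$ given
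$\mathcal{F}_\tau\vee\sigma(A_T)$ is $N(0,A_T-A_\tau)$.
\end{proposition}

\begin{proof}
Put $X=M-\frac\alpha2A$. Conditional normality gives~(\ref{eq:qsd}) by
Lemma~\ref{le:gauss} with $n=1$.

Conversely, assume~(\ref{eq:qsd}). For $z\in\mathbb{C}$ let
$Z^z=\exp(zM-\frac12z^2A)$, a local martingale with $dZ^z=zZ^z\,dM$. Fix
$u\in\mathbb{R}$ and $\theta>|u|$, and set
\[
p_\pm=\frac\alpha2\pm i\theta,\qquad
\lambda=\frac{\alpha^2}8+\frac{\theta^2}2,\qquad\text{so that}\quad
e^{p_\pm X}=e^{-\lambda A}Z^{p_\pm}.
\]
By Jensen's inequality,
$E[e^{\alpha(X_T-X_t)/2}\,|\,\mathcal{F}_t]\leq1$. We may therefore
apply~(\ref{eq:qsd}), by linearity, to $f(x)=e^{p_+x}$. Since
$\alpha-p_+=p_-$, the process
\[
V_t=e^{-\lambda A_t}E\left[\left.e^{p_\pm(X_T-X_t)}\right|\mathcal{F}_t\right]
\]
is the same for both signs. It satisfies $|V|\leq e^{-\lambda A}$ and
$V_T=e^{-\lambda A_T}$, and both
$V_tZ_t^{p_\pm}=E[e^{p_\pm X_T}\,|\,\mathcal{F}_t]$ are martingales. In
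particular $V$ has a version which is a semimartingale. Integration by parts
gives
\[
d(VZ^z)=V_-\,dZ^z+Z^z\,d\left(V+z[V,M]\right).
\]
As $Z^z$ is continuous and never zero, $VZ^z$ is a local martingale exactly
when $V+z[V,M]$ is one. This condition is affine in $z$ and holds at the two
points $p_\pm$, so it holds for all $z$.

For $z=0$ and $z=iu$ we have $|VZ^z|\leq e^{(u^2/2-\lambda)A}\leq1$, so these
two processes are martingales. By optional sampling,
\[
E\left[\left.e^{-\lambda A_T}\left(Z_T^{iu}/Z_\tau^{iu}-1\right)\right|
\mathcal{F}_\tau\right]=V_\tau-V_\tau=0 .
\]
As $\theta$ varies, this holds for all sufficiently large $\lambda$. Fix one
such $\lambda$, and call the bounded variable inside the expectation $R$. For
$C\in\mathcal{F}_\tau$ the complex measure $E[1_CR;\,A_T\in\cdot\,]$ has
vanishing Laplace transform on $(0,\infty)$, so it is zero by (c). Thus
$E[R\,|\,\mathcal{F}_\tau\vee\sigma(A_T)]=0$, that is,
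\[
E\left[\left.e^{iu(M_T-M_\tau)}\right|\mathcal{F}_\tau\vee\sigma(A_T)\right]
=e^{-u^2(A_T-A_\tau)/2}.
\]
Since $u$ was arbitrary, the claim follows.
\end{proof}

\medskip

The normality condition does not involve $\alpha$. This gives Theorem~12
of~\cite{RS}.

\begin{theorem}\label{th:quasi}
Let $S$ be a positive continuous semimartingale with $S_0=1$, and let
$\alpha=1-2\kappa\neq0$. Then $S$ is quasi self-dual of order $\alpha$ if and
only if $S=e^{\kappa[M]}\mathcal{E}(M)$ for a conditionally symmetric continuous
local martingale $M$, and in that case $S^\alpha$ is a martingale. If $\log S$
is integrable, then $S$ is quasi self-dual of order zero if and only if
$\log S$ is a conditionally symmetric martingale.
\end{theorem}

\begin{proof}
If $S$ is quasi self-dual of order $\alpha\neq0$, then $S^\alpha$ is a positive
continuous martingale, so $S^\alpha=\mathcal{E}(\alpha M)$ for a continuous
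local martingale $M$. Under either condition of the theorem we therefore have
\[
S=\exp\left(M-\frac\alpha2[M]\right)=e^{\kappa[M]}\mathcal{E}(M).
\]
Proposition~\ref{pr:normal}, used with the orders $\alpha$ and $0$, shows that
such an $S$ is quasi self-dual of order $\alpha$ exactly when $M$ is
conditionally symmetric. The last assertion is the definition, together with
the fact that an integrable conditionally symmetric process is a martingale:
take $f(x)=x^\pm$ in~(\ref{eq:qsd}).
\end{proof}

\medskip

Compared with~\cite{RS}, Theorem~\ref{th:quasi} does not require all
martingales of the filtration to be continuous, and the martingale property of
$S^\alpha$ is a conclusion rather than a separate condition.

\end{document}
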